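\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[pdfborder={0 0 0}]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theo}{Theorem}
\newtheorem*{theo*}{Theorem}

\newcommand{\diff}{\,\mathrm{d}}
\newcommand{\wind}{\operatorname{wind}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{The area law for the master field on the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the large-$N$ limit $\Phi$ of the Wilson loops of Yang--Mills theory on the plane satisfies $|\Phi(\ell)|\leq \exp(-\frac12A(\ell)+CL(\ell))$ for every rectifiable loop $\ell$. Here $L(\ell)$ is the length of $\ell$, $A(\ell)$ is the least area of a disc which it bounds, and $C$ is a universal constant. The proof continues the master field to complex areas and establishes a perimeter bound at imaginary coupling. We deduce that the spectral measure of every loop which is not tree-like passes from a gapped to an ungapped phase under dilation. We also show that there is no matching lower bound.
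\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

\subsection*{The master field}

In all that follows, a \emph{loop} is a closed rectifiable curve in $\R^2$, and $L(\ell)$ is the length of the loop $\ell$. A \emph{polygon} is a piecewise affine loop, which may cross and retrace itself. A \emph{graph} is a finite connected plane graph with straight edges. Non-commutative random variables belong to a von Neumann algebra with a faithful normal tracial state $\tau$. For $a\geq0$, we denote by $\mu_a$ the law of the free unitary Brownian motion at time $a$. Its moments, computed in~\cite{Biane1}, are $m_0(a)=1$ and
$$m_n(a)=m_{-n}(a)=e^{-na/2}\sum_{k=0}^{n-1}\frac{(-a)^k}{k!}\binom{n}{k+1}n^{k-1}\qquad(n\geq1).$$

The large-$N$ limit of Yang--Mills theory on the plane was constructed by Anshelevich and Sengupta~\cite{AS} and by L\'evy~\cite{Levy}. Let us recall its description. The fundamental group of a graph is free, and has particular bases, called lasso bases, made of one loop around each bounded face.

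\begin{theo*}[L\'evy~\cite{Levy}]
There exists a family of unitaries $(h_\ell)$, indexed by the loops based at the origin, with the following properties.
\begin{enumerate}
\item We have $h_{\ell\ell'}=h_\ell h_{\ell'}$ and $h_{\ell^{-1}}=h_\ell^{-1}$.
\item The map $\ell\mapsto h_\ell$ is continuous from the $1$-variation topology to $L^2(\tau)$.
\item The unitaries associated with a lasso basis of a graph are free, and the lasso around a face of area $a$ has law $\mu_a$.
\end{enumerate}
As $N\to\infty$, the normalized trace of the holonomy along $\ell$ under the $U(N)$ Yang--Mills measure converges in probability to $\Phi(\ell)=\tau(h_\ell)$.
\end{theo*}

The unitaries of~\cite{Levy} are anti-multiplicative, and ours are their adjoints. This does not affect the real function $\Phi$, called the \emph{master field}. It is invariant under Euclidean motions, so the base point will play no role.

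\subsection*{The area law}

A simple loop enclosing an area $a$ satisfies $\Phi(\ell)=e^{-a/2}$. Wilson's criterion for confinement~\cite{Wilson} asks for exponential decay in the area of a spanning surface, up to a correction proportional to the perimeter. At $N=\infty$, the relevant surfaces are expected to be discs, as in the string picture of Kazakov and Kostov~\cite{KK}. We therefore set
$$A(\ell)=\inf\int_{\mathbb D}|\det\nabla f|,$$
the infimum being over the Lipschitz maps $f$ from the closed unit disc $\mathbb D$ to $\R^2$ whose boundary values parametrize $\ell$. For a polygon, this is the minimal homotopy area studied in~\cite{Nie} and~\cite{CFMMW}. It is at least $\int|\wind(\ell,x)|\diff x$, where $\wind$ is the winding number, and it can be positive when all winding numbers vanish.

For a loop with finitely many crossings, $\Phi(\ell)$ is a polynomial in the areas of the faces and in their exponentials. It can be computed recursively (see~\cite{Kazakov} and~\cite{Levy}) or as a sum over surfaces~\cite{PPSY}. These expressions have many terms of both signs, and they do not directly give an estimate which is uniform in the loop. Area laws are known for lattice theories at strong coupling (see for example~\cite{Chatterjee} and~\cite{CNS}), and the terms which survive in two dimensions are analysed in~\cite{BG} and~\cite{BCS}. To our knowledge, the area law for arbitrary loops in the continuum has remained open. Our main result establishes it.

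\begin{theo}\label{main}
There exists a constant $C$ such that, for every loop $\ell$,
$$|\Phi(\ell)|\leq\exp\Big(-\frac12A(\ell)+C\,L(\ell)\Big).$$
\end{theo}

No assumption is made on the self-intersections. The constant $\frac12$ cannot be increased, and $CL(\ell)$ cannot be replaced by a term which is $o(L(\ell))$ for long loops (see Section~\ref{optimal}). The statement is specific to $N=\infty$: for the commutator of two large lassos, the $U(N)$ Wilson loop tends to $N^{-2}$ instead of $0$.

One might hope that $\frac12A(\ell)$ is always the exact rate of decay under dilation. This is false.

\begin{theo}\label{counter}
There exists a polygon $\ell$ such that $A(\ell)=15$ and $\Phi(\sqrt t\,\ell)\sim2e^{-17t/2}$ as $t\to\infty$.
\end{theo}

\subsection*{Spectral measures}

The support of $\mu_a$ is a proper arc of the unit circle if $a<4$, and the whole circle if $a\geq4$. This transition was discovered by Durhuus and Olesen~\cite{DO}, and a proof is in~\cite{Biane2}. Because the correction in Theorem~\ref{main} is linear in the length, the theorem controls all the powers of a loop at once. We obtain the two phases for arbitrary loops.

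\begin{theo}\label{spectral}
\begin{enumerate}
\item There exists a constant $C'$ such that $\|h_\ell-1\|\leq C'L(\ell)$ for every loop $\ell$.
\item Suppose that $\ell$ is not null-homotopic within its own range. Then there exists $c>0$ such that, for all large $t$, the law of $h_{\sqrt t\ell}$ has a real-analytic density $p_t$ with respect to the uniform probability on the circle, and $|p_t-1|\leq e^{-ct}$.
\end{enumerate}
\end{theo}

The loops excluded in the second item are the tree-like loops of Hambly and Lyons~\cite{HL}, whose holonomy is trivial (see~\cite{Levy}). We do not prove that the gap closes only once.

\subsection*{Imaginary coupling}

Let $\ell$ be a polygon. The function $t\mapsto\Phi(\sqrt t\,\ell)$ is a finite sum of terms $P_\alpha(t)e^{-\alpha t/2}$, where the $P_\alpha$ are polynomials, and it is elementary that $\alpha\geq A(\ell)$. The difficulty is the size of the coefficients. We avoid estimating them by using the Phragm\'en--Lindel\"of principle, which reduces Theorem~\ref{main} to the following statement. We denote by $\Phi_{t\lambda}(\ell)$ the continuation of $\Phi(\sqrt t\,\ell)$ to complex $t$.

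\begin{theo}\label{imag}
There exists a constant $C_1$ such that, for every polygon $\ell$ and every $y\in\R$,
$$|\Phi_{iy\lambda}(\ell)|\leq2\exp\big(C_1\sqrt{|y|}\,L(\ell)\big).$$
\end{theo}

In Section~\ref{complex}, we define $\Phi_\sigma$ for a complex measure $\sigma$ in place of the Lebesgue measure $\lambda$. Its derivatives with respect to $\sigma$ are sums of products of two Wilson loops. Sections~\ref{large} and~\ref{small} prove Theorem~\ref{imag} by deforming the measure, at large and at small scales respectively. Section~\ref{law} contains the proofs of Theorems~\ref{main}, \ref{counter} and~\ref{spectral}.

\section{The master field with complex areas}\label{complex}

In this section, we define $\Phi_\sigma$ and give two formulas for its derivatives. For positive areas, both are forms of equations found in~\cite{Levy}.

\subsection{Words in free unitaries}

Let $w$ be a word in free unitaries $(u_F)$ and their inverses, where $u_F$ has law $\mu_{a_F}$. We expand $\tau(w)$ in free cumulants, discard the mixed cumulants, and expand the remaining ones in moments (see~\cite{NS}). This gives
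\begin{equation}\label{expansion}
\tau(w)=\sum_\pi c_\pi\prod_{V\in\pi}m_{d(V)}(a_{F(V)}).
\end{equation}
The sum is over the non-crossing partitions $\pi$ of the positions of $w$ in which every block $V$ carries a single letter $u_{F(V)}$. The integer $d(V)$ is the sum of the exponents in $V$, and the $c_\pi$ do not depend on $(a_F)$. In particular, $\tau(w)$ extends to an entire function of $(a_F)$.

We will often use the axial gauge (see~\cite{Driver}). Given a polygon, surround it by a rectangle, and draw the vertical lines through all the vertices and crossing points. Finitely many other vertical lines may be added. We call the result a \emph{column graph}; its bounded faces are trapezoids or triangles. The bottom side and the vertical lines form a spanning tree. In the corresponding lasso basis, the edges of this tree have holonomy $1$. Any other edge, run from left to right, has for holonomy the product of the variables of the faces below it in its column.

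\subsection{Definition}

By a \emph{measure}, we mean a complex Borel measure on $\R^2$, of finite variation on bounded sets. A set is \emph{negligible} for $\sigma$ if it is $|\sigma|$-null, and a polygon is \emph{admissible} if its range is negligible.

Let $\ell$ be admissible. Choose a graph with negligible edges containing $\ell$, and write $\ell$ as a word $w$ in a lasso basis. We define $\Phi_\sigma(\ell)$ to be the right-hand side of~\eqref{expansion} at $a_F=\sigma(F)$. This does not depend on the choices. Indeed, any positive masses are the areas of the faces of the image of the graph under a piecewise affine homeomorphism. The independence thus follows from L\'evy's theorem for positive masses, and by analytic continuation in general. For $t>0$, we have $\Phi_{t\lambda}(\ell)=\Phi(\sqrt t\,\ell)$.

\begin{lemma}\label{soft}
\begin{enumerate}
\item If two polygons are joined by a piecewise affine homotopy with negligible range, they have the same value of $\Phi_\sigma$.
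\item Let $\ell_k$ and $\ell$ be admissible polygons with the same number of vertices, such that the vertices of $\ell_k$ converge to those of $\ell$. Then $\Phi_\sigma(\ell_k)\to\Phi_\sigma(\ell)$. The convergence is uniform over the measures whose variation is dominated by a fixed measure for which these polygons are admissible.
\end{enumerate}
\end{lemma}

\begin{proof}
For the first item, take the graph formed by the images of the edges of a triangulation on which the homotopy is affine. Each face is either contained in the range or disjoint from it. The two words become conjugate when the letters of the faces of the first kind are erased, and these faces have mass $0$.

For the second item, let $N_k$ be a neighbourhood of $\ell$, shrinking to its range, which contains a piecewise affine homotopy from $\ell_k$ to $\ell$. Let $\sigma_k$ be the restriction of $\sigma$ to the complement of $N_k$. Then $\Phi_{\sigma_k}(\ell_k)=\Phi_{\sigma_k}(\ell)$. The graphs traced by our polygons have a bounded number of edges, so only finitely many functions~\eqref{expansion} occur. They are Lipschitz on bounded sets. Hence $\Phi_\sigma-\Phi_{\sigma_k}$ is $O(|\sigma|(N_k))$ at both $\ell_k$ and $\ell$, and this tends to $0$.
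\end{proof}

\subsection{Area derivatives}

For $x$ outside the range of $\ell$, we set
$$\partial_x\Phi_\sigma(\ell)=\frac{\diff}{\diff a}\Big|_{a=0}\Phi_{\sigma+a\delta_x}(\ell).$$
This function of $x$ is constant on the faces of $\ell$ and vanishes on the unbounded one. If $\ell$ is admissible for $\sigma$ and $\rho$, then
\begin{equation}\label{chain}
\frac{\diff}{\diff r}\Phi_{\sigma+r\rho}(\ell)=\int\partial_x\Phi_{\sigma+r\rho}(\ell)\,\rho(\mathrm dx).
\end{equation}

\subsubsection{Cutting along a half-line}

The generator of the free unitary Brownian motion acts on trace polynomials as a derivation which cuts a word in two (see C\'ebron~\cite{Cebron}, and also~\cite{Levy}). We need it in the following form, which is an application of the free It\^o formula. If $u_a$ has law $\mu_a$ and is free from $b_1,\ldots,b_n$, and if $\epsilon_i=\pm1$, then
\begin{multline}\label{generator}
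\frac{\diff}{\diff a}\Big|_{a=0}\tau(u_a^{\epsilon_1}b_1\cdots u_a^{\epsilon_n}b_n)\\
=-\frac n2\tau(b_1\cdots b_n)-\sum_{i<j}\epsilon_i\epsilon_j\,\tau(b_i\cdots b_{j-1})\,\tau(b_j\cdots b_nb_1\cdots b_{i-1}).
\end{multline}

Let $\ell$ be admissible, and let $\gamma$ be a negligible half-line which starts at a point $x$ outside $\ell$ and avoids the vertices of $\ell$. Let $(s_i)$ be the times at which $\ell$ crosses $\gamma$, and $(\epsilon_i)$ the signs of these passages. For $i\neq j$, let $\ell_{ij}$ be the polygon which follows $\ell$ from $s_i$ to $s_j$, in cyclic time, and returns along $\gamma$. We set
\begin{equation}\label{Q}
Q_{ii}=\Phi_\sigma(\ell),\qquad Q_{ij}=\epsilon_i\epsilon_j\,\Phi_\sigma(\ell_{ij})\,\Phi_\sigma(\ell_{ji}).
\end{equation}

\begin{lemma}\label{ray}
We have $\partial_x\Phi_\sigma(\ell)=-\frac12\sum_{i,j}Q_{ij}$.
\end{lemma}

\begin{proof}
We may assume that $\gamma$ points vertically upwards. Both sides are entire functions of the masses of finitely many faces. We may therefore assume that $\sigma$ is positive, absolutely continuous, and zero near the vertical line through $x$.

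Take a column graph having a massless column immediately to the right of this line. Add a mass $a$ to a face of this column adjacent to $x$, chosen so that the edges above it are those which meet $\gamma$. The holonomy of $\ell$ is then conjugate to $u_a^{\epsilon_1}b_1\cdots u_a^{\epsilon_n}b_n$, where the $b_i$ are words in the other variables. Vertical segments have holonomy $1$, so $b_i\cdots b_{j-1}$ is the holonomy of $\ell_{ij}$ at $a=0$. We conclude by~\eqref{generator}.
\end{proof}

\subsubsection{Cutting at double points}

A polygon with at least three sides is \emph{generic} if consecutive sides meet only at their common vertex, and if any other two sides are disjoint or cross transversally at a point which is interior to both and belongs to no third side.

Let $\ell$ be generic and admissible. Choose a time $s_0$ such that $\ell(s_0)$ lies on the boundary of the unbounded face and is neither a vertex nor a double point. A double point $c$ splits $\ell$ into two generic polygons. We denote by $\ell^c$ the one which contains the time $s_0$, and by $\ell_c$ the other one.

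We use two facts proved in~\cite{Levy}, which extend to complex masses by analyticity.
\begin{itemize}
\item If the face of $x$ shares an edge with the unbounded face, then $\partial_x\Phi_\sigma(\ell)=-\frac12\Phi_\sigma(\ell)$.
\item The alternating sum of $\partial_x\Phi_\sigma(\ell)$ over the four sectors around a double point $c$ is $\pm\Phi_\sigma(\ell_c)\Phi_\sigma(\ell^c)$. This is the equation of Makeenko and Migdal~\cite{MM}.
\end{itemize}
The following way of combining them goes back to Kazakov~\cite{Kazakov}.

\begin{lemma}\label{kazakov}
With signs which depend only on $\ell$ and $s_0$, we have
$$\partial_x\Phi_\sigma(\ell)=\pm\frac12\wind(\ell,x)\,\Phi_\sigma(\ell)+\sum_c\pm\wind(\ell_c,x)\,\Phi_\sigma(\ell_c)\,\Phi_\sigma(\ell^c).$$
\end{lemma}

\begin{proof}
Let $E(s)$ be the jump of $x\mapsto\partial_x\Phi_\sigma(\ell)$ from the right to the left of $\ell(s)$. We have $E(s_0)=\pm\frac12\Phi_\sigma(\ell)$, and $E$ is constant between double points. Start from $s_0$. At the first passage through $c$, the function $E$ changes by $\pm\Phi_\sigma(\ell_c)\Phi_\sigma(\ell^c)$. At the second passage, it changes by the opposite amount, since the same four sectors occur with the opposite signs. Thus the two sides of the formula, with suitable signs, have the same jumps across $\ell$. Both are constant on the faces and vanish on the unbounded one.
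\end{proof}

\section{Large scales}\label{large}

The goal of this section is Proposition~\ref{lines}, a perimeter bound for imaginary measures carried by vertical lines. We write
$$\omega_\rho(\ell)=\int\wind(\ell,x)\,\rho(\mathrm dx).$$

\subsection{The cost of a change of measure}

Let $\ell$ be a generic polygon. Its \emph{descendants} are $\ell$ itself and the polygons obtained from it by successive splittings at double points. A function on descendants is \emph{additive} if its value at a polygon is the sum of its values at the two parts of any splitting. A positive measure $B$ on the times of $\ell$, which does not charge the times of the double points, defines an additive function: $B(\ell')$ is the mass of the set of times used by $\ell'$.

\begin{lemma}\label{change}
Let $\ell$ be a generic polygon with $m$ sides, admissible for $\sigma$ and $\rho$. Let $B$ be as above and let $H$ be additive. Assume that, for every descendant $\ell'$,
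$$|\Phi_\sigma(\ell')|\leq e^{H(\ell')}\qquad\text{and}\qquad|\omega_\rho(\ell')|\leq B(\ell').$$
Set $\kappa=0$ if $\rho$ is purely imaginary, and $\kappa=\frac12$ otherwise. Then, for all $0<\theta\leq1$,
$$|\Phi_{\sigma+\rho}(\ell)|\leq(200/\theta)^m\exp\big(H(\ell)+(\theta+\kappa)B(\ell)\big).$$
\end{lemma}

\begin{proof}
For $m\geq3$, set $W(m)=(200/\theta)^{m-3}(3/m)^3$, so that $1\leq W(m)\leq(200/\theta)^m$. We prove by induction on $m$ that, for $0\leq r\leq1$,
\begin{equation}\label{majorant}
|\Phi_{\sigma+r\rho}(\ell)|\leq W(m)\exp\big(H(\ell)+(\theta+\kappa)rB(\ell)\big).
\end{equation}

\subsubsection*{Step 1}
Let $m_c$ and $m^c$ be the numbers of sides of $\ell_c$ and $\ell^c$. They are at least $3$ and their sum is $m+2$, so both are less than $m$. We claim that
\begin{equation}\label{count}
\sum_cB(\ell_c)\,W(m_c)\,W(m^c)\leq\theta B(\ell)\,W(m).
\end{equation}
Consider the double points with $\min(m_c,m^c)=k$. For each of them, a part with $k$ sides lies in a block of $k$ consecutive sides of $\ell$. This block determines $c$, which is the intersection of its first and last sides.

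Every side belongs to $k$ blocks. Hence the sum of $B(\ell_c)$ over the $c$ with $m_c=k$ is at most $kB(\ell)$. If $m^c=k$, the block contains the side of $s_0$, so there are at most $k$ such $c$. They also contribute at most $kB(\ell)$. Moreover, since $m+2-k\geq m/2$,
$$\frac{W(k)\,W(m+2-k)}{W(m)}=\frac{\theta}{200}\cdot\frac{27\,m^3}{k^3(m+2-k)^3}\leq\frac{216\,\theta}{200\,k^3}.$$
Now~\eqref{count} follows from $\sum_{k\geq3}k^{-2}<\frac25$.

\subsubsection*{Step 2}
Write $\phi(r)=\Phi_{\sigma+r\rho}(\ell)$, $B=B(\ell)$ and $H=H(\ell)$. By~\eqref{chain} and Lemma~\ref{kazakov},
$$\phi'(r)=\pm\frac12\omega_\rho(\ell)\,\phi(r)+\sum_c\pm\omega_\rho(\ell_c)\,\Phi_{\sigma+r\rho}(\ell_c)\,\Phi_{\sigma+r\rho}(\ell^c).$$
The real part of $\pm\frac12\omega_\rho(\ell)$ is at most $\kappa B$. By the induction hypothesis and~\eqref{count}, the sum, which is empty if $m=3$, has modulus at most $\theta B\,W(m)e^{H+(\theta+\kappa)rB}$. Variation of constants gives
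$$|\phi(r)|\leq e^{\kappa rB}\,W(m)\,e^H\Big(1+\int_0^r\theta Be^{\theta r'B}\diff r'\Big),$$
which is~\eqref{majorant}.
\end{proof}

When $\rho$ is imaginary, the first term of the differential equation only changes the phase of $\phi$. This is why the coefficient of $B$ can be made arbitrarily small.

\subsection{Measures carried by lines}

We denote by $(x_1,x_2)$ the coordinates of the plane. Let $X=\Z\times\R$, and let $\nu$ be the length measure on $X$. A polygon is \emph{transverse} if it has no vertex on $X$. We then denote by $n(\ell)$ the number of its passages through $X$, and we set
$$S(\ell)=L(\ell)+n(\ell).$$
A \emph{dipole measure} is a finite sum $\rho=\sum_jb_j(\delta_{p_j}-\delta_{q_j})$, where $|b_j|\leq1$ and the $[p_j,q_j]$ are pairwise disjoint segments of $X$. For a transverse admissible polygon, $|\wind(\ell,p_j)-\wind(\ell,q_j)|$ is at most the number of passages through $[p_j,q_j]$. Hence
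\begin{equation}\label{dipole}
|\omega_\rho(\ell)|\leq n(\ell).
\end{equation}

\begin{proposition}\label{lines}
There exists a constant $K_0$ such that, for all $y\in[-1,1]$, all dipole measures $\rho$, and all transverse polygons $\ell$ admissible for $\rho$,
$$|\Phi_{iy\nu+\rho}(\ell)|\leq e^{K_0S(\ell)}.$$
\end{proposition}

\begin{proof}
We first reduce the number of sides of the polygon. We then treat the case $\rho=0$ by induction on the scale, and finally we add $\rho$.

\subsubsection*{Step 1}
Let $\sigma$ be carried by a union $Y$ of lines of $X$. Let $\ell$ be an admissible polygon with no vertex on $Y$, and with $n_Y$ passages through $Y$. If $n_Y=0$, then $\Phi_\sigma(\ell)=1$ by Lemma~\ref{soft}.

Otherwise, the passages cut $\ell$ into $n_Y$ arcs, each lying in a component of $\R^2\setminus Y$. Replace an arc whose endpoints are on different lines by a segment. Replace any other arc by two segments in the same component, whose total length is almost the distance between the endpoints. This does not change $\Phi_\sigma$, by the first item of Lemma~\ref{soft}. Then move the vertices slightly.

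By the second item of Lemma~\ref{soft}, we obtain for every $\beta>0$ a generic admissible polygon $\tilde\ell$ with the following properties. It has at most $2n_Y$ sides, and no vertex or double point on $Y$. It crosses each line of $Y$ as many times as $\ell$ does. Finally,
$$L(\tilde\ell)\leq L(\ell)+\beta,\qquad|\Phi_\sigma(\tilde\ell)-\Phi_\sigma(\ell)|\leq\beta.$$
We call $\tilde\ell$ a straightening of $\ell$ relative to $Y$.

\subsubsection*{Step 2}
Let $\ell$ be transverse, with $n(\ell)>0$. In this step, $R$ and $R'$ range over the powers of $2$. Fix such a power $R_*>2n(\ell)$. For an integer $\xi$, let $X_R=(\xi+R\Z)\times\R$. Let $\nu_R$ be $R$ times the length measure on $X_R$, and let $n_R$ count the passages through $X_R$.

If $\xi$ is uniform in $\{1,\ldots,R_*\}$, the mean of $n_R(\ell)$ is $n(\ell)/R$ for all $R\leq R_*$. Set $c_0=\sum_R2R^{-1}\log(200R^2)<\infty$. By Markov's inequality, we can fix $\xi$ such that
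\begin{equation}\label{offset}
n_{R_*}(\ell)=0\qquad\text{and}\qquad\sum_{R<R_*}2n_R(\ell)\log(200R^2)\leq2c_0\,n(\ell).
\end{equation}
For $R\leq R_*$, and for a polygon $\ell'$ disjoint from $X_{R_*}$ with no vertex on $X_R$, set
$$H_R(\ell')=\sum_{R\leq R'<R_*}\Big(2n_{R'}(\ell')\log(200R'^2)+\frac{L(\ell')}{R'}\Big).$$
We claim that $|\Phi_{iy\nu_R}(\ell')|\leq e^{H_R(\ell')}$ for all such polygons. For $R=R_*$, both sides equal $1$. Assume the claim for $2R$.

We have $\nu_R-\nu_{2R}=\partial f/\partial x_1$, where $f$ equals $R$ when $x_1\in(\xi+R,\xi+2R)+2R\Z$, and $0$ elsewhere. By Green's formula, every polygon $\ell''$ with no vertex on $X_R$ satisfies
$$|\omega_{\nu_R-\nu_{2R}}(\ell'')|=\Big|\oint_{\ell''}f\diff x_2\Big|\leq R\,L(\ell'').$$
Apply Lemma~\ref{change} to a straightening of $\ell'$ relative to $X_R$, with
$$\sigma=iy\nu_{2R},\quad\rho=iy(\nu_R-\nu_{2R}),\quad H=H_{2R},\quad B=RL,\quad\theta=R^{-2}.$$
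Here $\kappa=0$. Letting $\beta\to0$, we get
$$|\Phi_{iy\nu_R}(\ell')|\leq(200R^2)^{2n_R(\ell')}\exp\big(H_{2R}(\ell')+L(\ell')/R\big)=e^{H_R(\ell')}.$$
This proves the claim. Since $\nu_1=\nu$ whatever $\xi$ is, we deduce from~\eqref{offset} that every transverse polygon satisfies
\begin{equation}\label{nodipole}
|\Phi_{iy\nu}(\ell)|\leq\exp\big(2c_0\,n(\ell)+2L(\ell)\big).
\end{equation}

\subsubsection*{Step 3}
Let $\rho$ be a dipole measure. If $n(\ell)=0$, there is nothing to prove. Otherwise, apply Lemma~\ref{change} to a straightening of $\ell$ relative to $X$, with $\sigma=iy\nu$, $H=2c_0n+2L$, $B=n$ and $\theta=1$. The hypotheses are~\eqref{nodipole} and~\eqref{dipole}. We obtain
$$|\Phi_{iy\nu+\rho}(\ell)|\leq200^{2n(\ell)}\exp\big((2c_0+\tfrac32)n(\ell)+2L(\ell)\big),$$
which concludes the proof.
\end{proof}

\section{Small scales}\label{small}

In this section, we pass from $\nu$ to $\lambda$ and prove Theorem~\ref{imag}. Lemma~\ref{change} is no longer sufficient, since the number of sides is not controlled by the length. We use Lemma~\ref{ray} instead, and we average over the direction of the half-line.

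Fix $y\in[-1,1]$. For a dipole measure $\rho$ and a transverse polygon $\ell$ admissible for $\rho$, we write
\begin{equation}\label{taylor}
\Phi_{iy\nu+\rho+r(\lambda-\nu)}(\ell)=\sum_{k\geq0}\varphi_k(\rho,\ell)\,r^k.
\end{equation}
This is an entire function of $r$. For $\rho=0$ and $r=iy$, it equals $\Phi_{iy\lambda}(\ell)$.

\subsection{The derivative along a segment}

For $j\in\Z$, $\theta\in[0,1]$ and $z\in\R$, let $I$ be the segment formed by the points $I(v)=(j+v,z+\theta v)$, $0\leq v\leq1$. Its endpoints $p=I(0)$ and $q=I(1)$ belong to $X$. We write $\int\mathrm dI$ for $\sum_j\iint\mathrm d\theta\diff z$. Then
$$\lambda-\nu=\int\Big(\int_0^1\delta_{I(v)}\diff v-\frac12\delta_p-\frac12\delta_q\Big)\diff I.$$
With $\sigma=iy\nu+\rho+r(\lambda-\nu)$, formula~\eqref{chain} becomes
\begin{equation}\label{derivative}
\frac{\diff}{\diff r}\Phi_\sigma(\ell)=\int T_I\diff I,\qquad
T_I=\Big(\int_0^1\partial_{I(v)}\diff v-\frac12\partial_p-\frac12\partial_q\Big)\Phi_\sigma(\ell).
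\end{equation}

For almost every $I$, the points $p$ and $q$ are outside $\ell$, and the half-line from $p$ through $q$ avoids the vertices of $\ell$ and the endpoints of the segments of $\rho$. Fix such an $I$. If $p$ or $q$ lies in a segment of $\rho$, split this segment in two by removing a small interval around the point. This gives another dipole measure, with the same mass in each face of $\ell$, so $T_I$ is unchanged. In the two lemmas below, we may thus assume that $p$ and $q$ lie in no segment of $\rho$.

Let $J$ be the set of passages of $\ell$ through $I$, the passage $i$ taking place at $I(v_i)$. Let $G$ be the set of passages through the part of the half-line beyond $q$. With the notation~\eqref{Q}, we set for $i\in J$
$$E_i^p=\sum_{j\in J\cup G}Q_{ij},\qquad E_i^q=\sum_{j\in G}Q_{ij}.$$

\begin{lemma}\label{segment}
We have
$$T_I=\frac14\sum_{i,j\in J}|v_i-v_j|\,Q_{ij}-\frac12\sum_{i\in J}\Big(v_i-\frac12\Big)\big(E_i^p+E_i^q\big).$$
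\end{lemma}

\begin{proof}
By Lemma~\ref{ray}, $-2\partial_{I(v)}\Phi_\sigma(\ell)$ is the sum of the $Q_{ij}$ over $i$ and $j$ in $G\cup\{i\in J:v_i>v\}$. Therefore
$$-2T_I=\sum_{i,j\in J}\Big(\min(v_i,v_j)-\frac12\Big)Q_{ij}+2\sum_{i\in J,\,j\in G}\Big(v_i-\frac12\Big)Q_{ij}.$$
It remains to use $\min(v_i,v_j)=\frac12(v_i+v_j-|v_i-v_j|)$ and the symmetry of $Q$.
\end{proof}

The sums $E_i^p$ and $E_i^q$ involve distant parts of the loop, and cannot be estimated term by term. The next lemma expresses each of them through a single, slightly longer, polygon. This is the purpose of the dipole measures.

\begin{lemma}\label{finger}
Let $i\in J$ and $o\in\{p,q\}$. For small $\beta>0$, there exist a transverse polygon $\ell_\beta$ and a point $o'\in X$ such that
\begin{enumerate}
\item $L(\ell_\beta)\geq L(\ell)$ and $S(\ell_\beta)\leq S(\ell)+5$;
\item for $|\zeta|\leq1$, the measure $\rho+\zeta(\delta_o-\delta_{o'})$ is a dipole measure for which $\ell_\beta$ is admissible;
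\item locally uniformly in $r$,
$$E_i^o=-\lim_{\beta\to0}\Big(\frac{\diff}{\diff\zeta}+\frac12\Big)\Phi_{\sigma+\zeta(\delta_o-\delta_{o'})}(\ell_\beta)\Big|_{\zeta=0}.$$
\end{enumerate}
\end{lemma}

\begin{proof}
Let $P$ be the parallelogram $\{o+(v,\theta v+v'):|v|,|v'|\leq\beta\}$. Near the passage $i$, there is a time at which $\ell$ is at height $\beta$ above $I$. At this time, insert a lasso which runs parallel to $I$ as far as the nearest top corner of $P$, goes once around $P$, and comes back. This defines $\ell_\beta$. We have added a length at most $2\sqrt2+O(\beta)$ and two passages through $X$, which proves the first item. The second one holds with $o'=o-(0,2\beta)$.

Consider the half-line starting at $o$ in the direction $(1,\theta)$. The lasso crosses it exactly once, through the right side of $P$. Call this passage $*$, and orient $P$ so that its sign is $\epsilon_i$. The point $o''=o+(2\beta,2\theta\beta)$ lies on this half-line just beyond $P$, and belongs to the same face of $\ell_\beta$ as $o'$. Applying Lemma~\ref{ray} to $\ell_\beta$ at $o$ and at $o''$, we get
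$$(\partial_o-\partial_{o'})\Phi_\sigma(\ell_\beta)=-\frac12\Phi_\sigma(\ell_\beta)-\sum_jQ_{*j}(\ell_\beta).$$
Here $j$ ranges over $J\cup G$ if $o=p$, and over $G$ if $o=q$.

Let $\beta\to0$. If $j\neq i$, the two polygons in $Q_{*j}(\ell_\beta)$ converge to $\ell_{ij}$ and $\ell_{ji}$, up to backtracking along the half-line from $p$, which is negligible. If $j=i$, they converge to $\ell$ and to a constant loop, again up to backtracking. In both cases, $Q_{*j}(\ell_\beta)\to Q_{ij}$ by Lemma~\ref{soft}.
\end{proof}

\subsection{The Taylor coefficients}

Set $K=K_0+2$ and $D=61e^{5(K+1)}$. We now estimate the coefficients of~\eqref{taylor}, by the method which Nagumo~\cite{Nagumo} introduced for the Cauchy--Kovalevskaya theorem.

\begin{proposition}\label{coefficients}
For all $k\geq0$, all $0<\eta\leq1$, all dipole measures $\rho$, and all transverse polygons $\ell$ admissible for $\rho$,
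\begin{equation}\label{nagumo}
|\varphi_k(\rho,\ell)|\leq\frac{D^k}{(k+1)^2\,\eta^k}\cdot\frac{e^{(K+\eta)S(\ell)}}{(1+L(\ell))^2}.
\end{equation}
\end{proposition}

\begin{proof}
For $k=0$, this follows from Proposition~\ref{lines}, and it even holds for $\eta=0$ with the convention $0^0=1$. Assume~\eqref{nagumo} up to order $k$. We will use it with $\eta'=\eta k/(k+1)$. Write $L=L(\ell)$, $S=S(\ell)$ and
$$M=e^{5(K+1)}\,D^k\,\eta'^{-k}\,e^{(K+\eta')S}.$$
By~\eqref{derivative}, $(k+1)\varphi_{k+1}(\rho,\ell)$ is the integral over $I$ of the coefficient of $r^k$ in $T_I$. We estimate separately the two sums of Lemma~\ref{segment}. The modification of $\rho$ made before that lemma is harmless, since~\eqref{nagumo} is uniform in $\rho$. We parametrize $\ell$ by arc length.

\subsubsection*{Step 1}
Let $i\neq j$ belong to $J$, and let $d$ be the length of the arc of $\ell$ from $s_i$ to $s_j$. The chord which closes $\ell_{ij}$ and $\ell_{ji}$ has length at most $\sqrt2$ and does not meet $X$. These polygons are therefore transverse and admissible, and $S(\ell_{ij})+S(\ell_{ji})\leq S+3$. Their lengths are at least $d$ and $L-d$. Since
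$$\sum_{l=0}^k\frac1{(l+1)^2(k-l+1)^2}\leq\frac{14}{(k+2)^2},$$
the coefficient of $r^k$ in $Q_{ij}$ has modulus at most
\begin{equation}\label{pair}
\frac{14M}{(k+2)^2(1+d)^2(1+L-d)^2}.
\end{equation}

When $v_i\neq v_j$, the pair of times $(s_i,s_j)$ determines $I$. Write $\ell=(\ell_1,\ell_2)$. Differentiating the two conditions $\ell(s_i),\ell(s_j)\in I$, we find
$$|v_i-v_j|\diff\theta\diff z=|\dot\ell_2-\theta\dot\ell_1|(s_i)\;|\dot\ell_2-\theta\dot\ell_1|(s_j)\diff s_i\diff s_j\leq2\diff s_i\diff s_j.$$
Thus the weight $|v_i-v_j|$ exactly cancels the singularity of the Jacobian, as in the integral geometry of Banchoff and Pohl~\cite{BP}. We also have
$$\int_0^L\frac{\mathrm ds}{(1+s)^2(1+L-s)^2}\leq\frac8{(1+L)^2}.$$
Together with~\eqref{pair}, this shows that the contribution of the first sum is at most
$$\frac14\cdot2\cdot\frac{14M}{(k+2)^2}\cdot\frac{8L}{(1+L)^2}=\frac{56\,ML}{(k+2)^2(1+L)^2}.$$

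\subsubsection*{Step 2}
By Lemma~\ref{finger} and Cauchy's inequality on the disc $|\zeta|\leq1$, the coefficient of $r^k$ in $E_i^o$ has modulus at most
$$\frac32\cdot\frac M{(k+1)^2(1+L)^2}.$$
The integral over $I$ of the cardinality of $J$ is $\int_0^1\int_0^L|\dot\ell_2-\theta\dot\ell_1|\diff s\diff\theta\leq\sqrt2L$. Since $|v_i-\frac12|\leq\frac12$, the contribution of the second sum is at most
$$\frac{3\sqrt2}4\cdot\frac{ML}{(k+1)^2(1+L)^2}\leq\frac{5\,ML}{(k+2)^2(1+L)^2}.$$

\subsubsection*{Step 3}
Adding the two contributions, we get
$$(k+1)\,|\varphi_{k+1}(\rho,\ell)|\leq\frac{D^{k+1}}{(k+2)^2\,\eta'^k}\cdot\frac{L\,e^{(K+\eta')S}}{(1+L)^2}.$$
Finally, $\eta'^{-k}\leq e\,\eta^{-k}$, and
$$Le^{\eta'S}\leq Se^{-\eta S/(k+1)}\,e^{\eta S}\leq\frac{k+1}{e\,\eta}\,e^{\eta S}.$$
This proves~\eqref{nagumo} at order $k+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{imag}]
Let $y_0=1/(2D)$. The mean of $n(\ell)$ over the horizontal translations of $\ell$ by at most one unit is at most $L(\ell)$. Since $\lambda$ is invariant under translations, we may assume that $\ell$ is transverse and that $S(\ell)\leq2L(\ell)$. Take $y=\pm y_0$, $\rho=0$ and $r=iy$ in~\eqref{taylor}. Proposition~\ref{coefficients} with $\eta=1$ gives
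$$|\Phi_{\pm iy_0\lambda}(\ell)|\leq2e^{2(K+1)L(\ell)}.$$
For any $y\neq0$, we have $\Phi_{iy\lambda}(\ell)=\Phi_{\pm iy_0\lambda}(\sqrt{|y|/y_0}\,\ell)$, the sign being that of $y$. The theorem follows with $C_1=2(K+1)/\sqrt{y_0}$.
\end{proof}

\section{The area law and its consequences}\label{law}

In this last section, we return to real couplings. We use the Phragm\'en--Lindel\"of principle in the following form. A function which is holomorphic in the right half-plane, continuous up to the boundary, of at most polynomial growth, and bounded by $2$ on the imaginary axis, is bounded by $2$ in the half-plane.

\subsection{The area law}

The deletion of letters used in the next proof is the one which defines the cancellation norm. Its relation with the homotopy area is due to Nie~\cite{Nie}.

\begin{lemma}\label{exponents}
Let $\ell$ be a polygon and $n\in\Z$. Then $\Phi_{t\lambda}(\ell^n)$ is a finite sum of terms $P_\alpha(t)e^{-\alpha t/2}$, where $P_\alpha$ is a polynomial and $A(\ell^n)\leq\alpha\leq|n|L(\ell)^2$.
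\end{lemma}

\begin{proof}
We may assume that $\ell$ is not constant. Write $\ell^n$ as a word $w$ in a column graph of height $L(\ell)$, and let $a_F$ be the areas of the faces. In~\eqref{expansion}, the partition $\pi$ gives a term of the required form, with
$$\alpha=\sum_{V\in\pi}|d(V)|\,a_{F(V)}.$$
This is at most the sum of the areas of the letters of $w$. A passage through a column of width $b$ adds at most $bL(\ell)$ to this sum. Hence $\alpha\leq|n|L(\ell)^2$.

In each block $V$, delete $|d(V)|$ letters so that the remaining exponents add up to $0$. The remaining word is trivial in the free group: some block is an interval, this interval cancels, and we repeat. Consequently, $w$ is a product of conjugates of the deleted letters. The lasso around a face $F$ bounds a Lipschitz disc of area $a_F$, and homotopies inside the graph have zero area. Hence $A(\ell^n)\leq\alpha$.
\end{proof}

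\begin{proof}[Proof of Theorem~\ref{main}]
Suppose first that $\ell$ is a polygon, and write $L=L(\ell)$. For $\Re t\geq0$, set
$$\psi(t)=\Phi_{t\lambda}(\ell)\exp\Big(\frac t2A(\ell)-\sqrt2C_1L\sqrt t\Big).$$
By Lemma~\ref{exponents}, $\psi$ has at most polynomial growth. Since $\Re\sqrt{iy}=\sqrt{|y|/2}$, Theorem~\ref{imag} says that $|\psi|\leq2$ on the imaginary axis. Therefore
\begin{equation}\label{halfplane}
|\Phi_{t\lambda}(\ell)|\leq2\exp\Big(-\frac{\Re t}2A(\ell)+\sqrt2C_1L\sqrt{|t|}\Big)\qquad(\Re t\geq0).
\end{equation}
Take $t=1$ and $C=\sqrt2C_1+1$. If $L\geq1$, the theorem follows from~\eqref{halfplane}. If $L\leq1$, it follows from $|\Phi|\leq1$ and from the bound $A(\ell)\leq L^2$, obtained by coning $\ell$ to one of its points.

Let now $\ell$ be any loop, parametrized at constant speed. Its affine interpolations $\ell_k$ at dyadic times converge to $\ell$ in $1$-variation, and $L(\ell_k)\leq L(\ell)$. Thus $\Phi(\ell_k)\to\Phi(\ell)$. The linear homotopy from $\ell_k$ to $\ell$ gives
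$$A(\ell)\leq A(\ell_k)+\|\ell-\ell_k\|_\infty L(\ell).$$
The inequality therefore passes to the limit.
\end{proof}

\subsection{Spectral measures}

\subsubsection{Small loops}

\begin{proof}[Proof of the first item of Theorem~\ref{spectral}]
Bounds on the operator norm pass to limits in $L^2(\tau)$. We may thus assume that $\ell$ is a polygon, of length $L>0$. For $j\in\Z$, consider the function
$$t\mapsto\Phi_{-t\lambda}(\ell^j)\exp\Big(-\frac t2|j|L^2-\sqrt2C_1|j|L\sqrt t\Big).$$
By Lemma~\ref{exponents} and Theorem~\ref{imag}, it is bounded by $2$ in the right half-plane. Together with~\eqref{halfplane}, this gives $|\Phi_{t\lambda}(\ell^j)|\leq2e^{C|j|}$ on the whole circle $|t|=L^{-2}$. On this circle, the entire function
$$g(t)=\sum_{j=-n}^n(-1)^j\binom{2n}{n+j}\Phi_{t\lambda}(\ell^j)$$
is therefore bounded by $2(4e^C)^n$.

For $t>0$, we have $g(t)=\tau(|h_{\sqrt t\ell}-1|^{2n})$. The support of $\mu_a$ is within $O(\sqrt a)$ of $1$ (see~\cite{Biane2}), and $h_{\sqrt t\ell}$ is a fixed word in lasso variables. Hence $g$ vanishes to order at least $n$ at $0$. If $L\leq1$, the Schwarz lemma gives $g(1)\leq2(4e^CL^2)^n$. Letting $n\to\infty$, we obtain $\|h_\ell-1\|\leq2e^{C/2}L$. This inequality is trivial if $L>1$.
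\end{proof}

\subsubsection{Large loops}

We use two known results. By~\cite{FZ}, a loop in a compact subset of the plane which is null-homotopic in every neighbourhood of this subset is null-homotopic in the subset. By~\cite{Brooks}, for every element $g\neq1$ of a free group, there exists a homogeneous quasimorphism $\chi$ with $\chi(g)\neq0$. This means that $\chi$ is a real function, invariant under conjugation, such that $\chi(a^n)=n\chi(a)$ and $|\chi(ab)-\chi(a)-\chi(b)|$ is bounded.

\begin{lemma}\label{stable}
If $\ell$ is not null-homotopic within its own range, there exists $c_1>0$ such that $A(\ell^n)\geq c_1n$ for all $n\geq1$.
\end{lemma}

\begin{proof}
There is a compact connected polygonal surface $U$, which is a neighbourhood of the range of $\ell$, such that the class $g$ of $\ell$ in $\pi_1(U)$ is not trivial. Let $F_1,\ldots,F_p$ be the bounded components of $\R^2\setminus U$, and let $a$ be the least of their areas. For any points $z_i\in F_i$, the inclusion identifies $\pi_1(U)$ with the free group $\pi_1(\R^2\setminus\{z_1,\ldots,z_p\})$.

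Let $f$ be a Lipschitz disc bounded by $\ell^n$, of area $A_f$. By the area formula, we can choose $z_i\in F_i$ with at most $A_f/a$ preimages, at each of which $f$ has an invertible differential. A small circle around such a preimage is mapped to a loop which turns once around $z_i$ inside $F_i$. Hence $g^n$ is a product of at most $pA_f/a$ elements, taken from $2p$ fixed conjugacy classes. Applying $\chi$, we see that $n|\chi(g)|$ is at most a constant times $A_f$.
\end{proof}

\begin{proof}[Proof of the second item of Theorem~\ref{spectral}]
By Theorem~\ref{main} and Lemma~\ref{stable}, we have for all $n\in\Z$
$$|\tau(h_{\sqrt t\ell}^n)|\leq\exp\Big(-|n|\Big(\frac{c_1t}2-CL(\ell)\sqrt t\Big)\Big).$$
For large $t$, this is at most $e^{-|n|c_1t/3}$. Summing the Fourier series gives the result with $c=c_1/4$.
\end{proof}

\subsection{Optimality}\label{optimal}

Large circles show that the constant $\frac12$ in Theorem~\ref{main} cannot be increased. Let now $\ell$ be a circle of area $1$. We have $A(\ell^n)=n$. On the other hand, $\limsup|\Phi(\ell^n)|^{1/n}=1$, for otherwise $\mu_1$ would have an analytic density on the whole circle, although it vanishes on an arc. The correction in Theorem~\ref{main} must therefore be at least linear in the length.

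\begin{proof}[Proof of Theorem~\ref{counter}]
Let $u$ have law $\mu_a$, and set $q=e^{-a/2}$. Its first free cumulants are
\begin{gather*}
\kappa(u)=\kappa(u^{-1})=q,\qquad\kappa(u,u^{-1})=1-q^2,\qquad\kappa(u,u)=-aq^2,\\
\kappa(u,u^{-1},u)=-q+(1+a)q^3.
\end{gather*}
Hence, uniformly over the unitaries $b_1,b_2,b_3$ free from $u$,
\begin{multline}\label{three}
\tau(ub_1u^{-1}b_2ub_3)=q\big(\tau(b_1)\tau(b_2b_3)+\tau(b_2)\tau(b_1b_3)-\tau(b_1)\tau(b_2)\tau(b_3)\big)\\+O\big((1+a)q^3\big).
\end{multline}

Take a graph made of three adjacent rectangles of areas $1$, $3$ and $6$, with lasso variables $u_1$, $u_3$ and $u_6$. Let $\ell$ be a polygon in this graph whose word is
$$w=u_6\,g\,u_6^{-1}\,g\,u_6\,u_1,\qquad\text{where}\quad g=u_3u_1u_3^{-1}u_1u_3u_1^{-1}.$$
Its winding numbers around the three faces are $3$, $2$ and $1$, so $A(\ell)\geq3+6+6=15$. Conversely, $g$ becomes trivial when we delete its first $u_1$ and its last $u_3$. After these deletions, $w$ becomes trivial when we delete its last two letters. As in the proof of Lemma~\ref{exponents}, we get $A(\ell)\leq2\cdot4+7=15$.

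Dilate the graph by $\sqrt t$, and set $r=e^{-t/2}$. Formula~\eqref{three} with $u=u_3$ gives, as $t\to\infty$,
$$\tau(g)=2r^4-r^6+O(tr^9),\qquad\tau(gu_1)=r^5+O(tr^9).$$
The leading terms cancel in $2\tau(gu_1)-r\tau(g)=r^7+O(tr^9)$. Formula~\eqref{three} with $u=u_6$ now yields
\begin{equation*}
\Phi(\sqrt t\,\ell)=r^6\,\tau(g)\big(2\tau(gu_1)-r\tau(g)\big)+O(tr^{18})\sim2r^{17}.\qedhere
\end{equation*}
\end{proof}

\end{document}
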